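\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sc}{Sc}

\begin{document}

\title[Growth and Distortion Theorems]{Growth and Distortion Theorems for Arbitrary Injective Slice Regular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Growth, distortion and covering theorems are proved for all normalized injective slice regular functions on the quaternionic unit ball. No slice is assumed to be preserved, and no starlikeness or convexity is required. The estimates agree with the classical ones up to absolute constants, so their orders are optimal. The Bieberbach inequality is also obtained for the whole class, up to an absolute constant. Examples show that the classical upper bound for the logarithmic derivative fails in this generality, and that injectivity on every slice is not enough for the growth theorem.
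\end{abstract}
\maketitle

\section{Introduction}

Injectivity alone controls the size of a holomorphic function on the unit disc $\mathbb D$, in the following precise form (cf. \cite{Duren}).

\begin{theorem}[Growth and Distortion Theorems]\label{classical}
If $\varphi$ is univalent on $\DD$, $\varphi(0)=0$ and $\varphi'(0)=1$, then for $|z|=r<1$,
\begin{gather*}
\frac{r}{(1+r)^2}\le|\varphi(z)|\le\frac{r}{(1-r)^2},\qquad
\frac{1-r}{(1+r)^3}\le|\varphi'(z)|\le\frac{1+r}{(1-r)^3},\\
\frac{1-r}{1+r}\le\Big|\frac{z\varphi'(z)}{\varphi(z)}\Big|\le\frac{1+r}{1-r}.
\end{gather*}
\end{theorem}

The slice regular functions of Gentili and Struppa on the unit ball $\BB$ of the quaternions $\HH$ are the sums of the convergent series $\sum q^na_n$ with $a_n\in\HH$; see \cite{GSS}. Gal, Gonz\'alez-Cervantes and Sabadini \cite{GGS} introduced the class of injective ones with $a_0=0$ and $a_1=1$, which we denote by $\U$. They extended Theorem \ref{classical} to the members of $\U$ with real coefficients. They also proved $|a_n|\le n$ for the members that preserve a slice $\CC_I=\mathbb R+I\mathbb R$, and asked what happens for the others. Ren and Wang \cite[Theorems 1.2, 4.7 and 4.10]{RW} proved all six inequalities for functions that preserve one slice and are injective on it, with values in $\HH$ or in a Clifford algebra, and obtained the one-quarter theorem in $\HH$. The octonionic case is in \cite{Wang}. In these results all coefficients lie in one complex plane, and the proofs reduce to the complex theorems.

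Xu and Ren \cite{XR} went beyond one plane by imposing a geometric condition instead. They proved sharp growth, distortion and covering theorems for slice starlike functions, defined by the positivity of the scalar part of $f(q)^{-1}qf'(q)$, and the bound $|a_n|\le n$ for slice starlike and slice close-to-convex functions. For the full class $\U$ we know of no earlier growth or covering theorem, and of no bound even for $|a_2|$.

Our main result needs neither a preserved slice nor a geometric condition.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $f(q)=q+\sum_{n\ge2}q^na_n$ be any injective slice regular function on $\BB$. Then for all $q\in\BB$,
\begin{gather}
\frac12\,\frac{|q|}{(1+|q|)^2}\le|f(q)|\le C\,\frac{|q|}{(1-|q|)^2};\label{growth}\\
\frac1C\,\frac{1-|q|}{(1+|q|)^3}\le|f'(q)|\le C\,\frac{1+|q|}{(1-|q|)^3};\label{distortion}\\
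\frac1C\,\frac{1-|q|}{1+|q|}\le\big|qf'(q)\ast f^{-\ast}(q)\big|.\label{logder}
\end{gather}
Moreover, $f(\BB)$ contains the ball of radius $1/8$ about the origin, $|a_2|<4$, and
\begin{equation}\label{coeff}
|a_n|\le Cn,\qquad n\ge2.
\end{equation}
\end{theorem}

The Koebe function $q(1-q)^{-2}$ shows that each estimate is optimal up to a constant factor. The sixth inequality is missing because it is false in $\U$, whatever constant is allowed (Example \ref{ex1}). We do not obtain the best constants, so for functions that preserve a slice the result of \cite{RW} remains more precise. Two natural strengthenings of Theorem \ref{main} are impossible: injectivity cannot be weakened to injectivity on every slice (Example \ref{ex2}), and the theorem fails for slice monogenic functions with values in $\mathbb R_n$, $n\ge3$ (Example \ref{ex4}).

A general $f\in\U$ comes with no complex univalent function to which Theorem \ref{classical} could be applied, and the square root transform is not available. We use instead the fact that $f$ maps the spheres $x+y\mathbb S$ onto pairwise disjoint round $2$-spheres in $\mathbb R^4$. From this family we build a positive superharmonic function, which gives a sharp lower bound for the radii of the spheres (Proposition \ref{radius}). This is the main new ingredient. It is combined with four-dimensional versions of three classical tools: Gronwall's area theorem, the length--area method of Ahlfors, Cartwright, Spencer and Hayman \cite{Hayman}, and the integral mean estimates of Prawitz and Littlewood \cite{Duren}.

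Section \ref{S2} translates injectivity into the language of stem functions. Section \ref{S3} contains the radius estimate, the covering theorem and the estimates on the real axis. The proof of Theorem \ref{main} is completed in Section \ref{S4}. Section \ref{S5} gives the examples, one of which answers a question from \cite{RW}, and ends with an open question. The letter $C$ always denotes a positive absolute constant, which may change from line to line.

\section{Preliminaries}\label{S2}

We use stem functions as in \cite{GP1}. Let $\mathbb S=\{I\in\HH:I^2=-1\}$, and write $\Sc$ for the scalar part of a quaternion. Let $\HH_\CC=\HH\oplus\iota\HH\simeq\CC^4$, where the imaginary unit $\iota$ of $\CC$ commutes with $\HH$. The symbols $\re$, $\im$ and the bar refer to $\iota$. We extend the inner product $\ip{\cdot}{\cdot}$ of $\HH$ \emph{bilinearly} to $\HH_\CC$, and the quaternionic conjugation linearly to a map $U\mapsto U^c$. Then $N(U):=UU^c=\ip UU$ is multiplicative, and $U^{-1}=U^c/N(U)$ when $N(U)\ne0$.

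For $U=A+\iota B$ put $|U|^2=|A|^2+|B|^2$, $\rho(U)=|B|$, and
\[
S(U):=\{A+IB:I\in\mathbb S\}=\{c\in\HH:N(U-c)=0\}.
\]
This is the $2$-sphere with centre $A$ and radius $\rho(U)$ in the hyperplane $A+B^\perp$, or a point if $B=0$. Let $\sigma_+(U)$ and $\sigma_-(U)$ be the maximum and the minimum of $|c|$ on $S(U)$. Then
\[
\sigma_\pm(U)^2=|U|^2\pm2\sqrt{|A|^2|B|^2-\ip AB^2},\qquad \sigma_+(U)\sigma_-(U)=|N(U)|.
\]
Under the usual isomorphism $\HH_\CC\simeq M_2(\CC)$, the determinant is $N(U)$ and the squared Hilbert--Schmidt norm is $2|U|^2$. So $\sigma_\pm(U)$ are the singular values of $U$. In particular $\sigma_+$ is a submultiplicative norm, $\sigma_-$ is supermultiplicative, $\sigma_+(U^c)=\sigma_+(U)$, and $\sigma_+(U^{-1})=1/\sigma_-(U)$. Also,
\begin{equation}\label{rho}
\frac{\sigma_+(U)-\sigma_-(U)}2\le\rho(U)\le\sigma_+(U),\qquad \rho(U^{-1})=\frac{\rho(U)}{|N(U)|}.
\end{equation}
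The last identity follows from $N(U-\bar U)=-4\rho(U)^2$ and $U^{-1}-\bar U^{-1}=U^{-1}(\bar U-U)\bar U^{-1}$.

Let $f(q)=\sum q^na_n$ be slice regular on $\BB$ or on $\BB\setminus\{0\}$. Its \emph{stem function} is the holomorphic map $F(z)=\sum z^na_n=A(z)+\iota B(z)$, defined on $\DD$ or on $\DD\setminus\{0\}$. For $z=x+\iota y$ we have
\[
f(x+yI)=A(z)+IB(z),\qquad f(x+y\mathbb S)=S(F(z)).
\]
Thus $\sigma_\pm(F(z))$ are the extreme values of $|f|$ on $x+y\mathbb S$. The stem functions of the slice derivative $f'$, the regular product $f\ast g$ and the regular reciprocal $f^{-\ast}$ are $F'$, $FG$ and $F^{-1}$.

Suppose that $\rho=|B(z)|>0$, and put $\nu=B(z)/\rho$. Each $c\in S(F(z))$ has the form $A(z)+\rho V$ with $|V|=1$ and $V\perp\nu$. We define
\[
L(z,c):=\ip{V-\iota\nu}{F'(z)}.
\]
Since $F(z)-c=-\rho(V-\iota\nu)$,
\begin{equation}\label{Nder}
\frac{\partial}{\partial z}N(F(z)-c)=-2\rho\,L(z,c).
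\end{equation}
If $dS$ is the area measure, averaging over $V$ gives
\begin{equation}\label{Lmean}
\int_{S(F(z))}|L|^2\,dS=\frac{4\pi\rho^2}3\Big(|F'|^2+2|\ip\nu{F'}|^2\Big)\ge\frac{4\pi}{3}\rho^2|F'|^2.
\end{equation}
Part (i) of the next lemma is a form of the Jacobian formula of \cite{GP2}.

\begin{lemma}\label{jac}
Let $q=x+yI$, $z=x+\iota y$, $c=f(q)$, and assume $B(z)\neq0$.
\begin{enumerate}
\item[(i)] The volume element of $\HH$ pulls back under $f$ to $|L|^2\,dS\,dx\,dy$.
\item[(ii)] $|L(z,c)|\le|f'(q)|$.
\item[(iii)] If $\sigma_+(F(z))>\sigma_-(F(z))$ and $c_+$ is the point of $S(F(z))$ of largest modulus, then $|\nabla\sigma_+(F)|\le|L(z,c_+)|$ at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $c$ as a function of $(z,I)$. Differentiating $N(F(z)-c)=0$ gives $\ip{V-\iota\nu}{dc}=L\,dz$. The vectors $V,\nu$ form an orthonormal basis of the normal plane of $S(F(z))$ at $c$, so the normal component of $dc$ has length $|L||dz|$. This proves (i), and also (ii) because $\partial c/\partial x=f'(q)$. In (iii), the point $c_+$ depends smoothly on $z$, and the vector $c_+$ is normal to the sphere at $c_+$. Hence $d|c_+|$ is bounded by the normal component of $dc_+$.
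\end{proof}

If $f$ is injective, then $B(z)\ne0$ for nonreal $z$. So (i) gives, for every Borel function $\chi\ge0$ on $\HH$ and either half-disc $\DD^\pm=\{z\in\DD:\pm y>0\}$,
\begin{equation}\label{vol}
\iint_{\DD^\pm}\int_{S(F(z))}\chi(c)\,|L(z,c)|^2\,dS(c)\,dx\,dy\le\int_\HH\chi .
\end{equation}

The nonsingularity asserted in the following lemma is known; see \cite{Alt,GSaS}.

\begin{lemma}\label{valence}
The function $f$ is injective if and only if, for each $c\in\HH$, the function $N(F-c)$ has at most two zeros counted with multiplicity. In that case $F'\ne0$ at real points, and $L(z,c)\ne0$ for all nonreal $z$ and all $c\in S(F(z))$.
\end{lemma}

\begin{proof}
Let $f$ be injective, and let $c$ be a regular value of $f$ that is not taken on the real axis. Then $N(F-c)$ has at most one pair of conjugate zeros, and they are simple by \eqref{Nder} and Lemma \ref{jac}(i). Such $c$ are dense by Sard's theorem, so Hurwitz's theorem gives the bound for all $c$.

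Conversely, a nonreal solution $x+yI$ of $f(q)=c$ produces the two zeros $x\pm\iota y$, and a real solution produces a double zero. Two solutions on one sphere force $F(x\pm\iota y)=c$, which gives two double zeros. So the bound implies injectivity. Finally, $F'(x)=0$ would give a zero of order at least four, and $L(z,c)=0$ would give multiple zeros at $z$ and $\bar z$.
\end{proof}

\begin{definition}
Let $\Sigma$ be the class of injective slice regular functions $g(q)=q^{-1}+\sum_{n\ge0}q^nb_n$ on $\BB\setminus\{0\}$. We also write $F\in\U$ and $G\in\Sigma$ for the stem functions of $f\in\U$ and $g\in\Sigma$.
\end{definition}

\begin{lemma}\label{inv}
\begin{enumerate}
\item[(i)] If $F\in\U$, then $G=F^{-1}\in\Sigma$ and $b_0=-a_2$. The function $g$ omits $0$, and it omits $c^{-1}$ whenever $f$ omits $c$.
\item[(ii)] If $G\in\Sigma$, then $RG(Rz)\in\Sigma$ for $0<R<1$. If $g$ omits $c$, then $(G-c)^{-1}\in\U$.
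\item[(iii)] If $F\in\U$ and $-1<x<1$, then $\U$ contains the Koebe transform
\[
F_x(w):=\frac1{1-x^2}\Big(F\Big(\frac{x+w}{1+xw}\Big)-F(x)\Big)F'(x)^{-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\in\U$, the only zero of $N(F)$ is the double zero at $0$. All assertions now follow from Lemma \ref{valence}, the multiplicativity of $N$, and the identity $N(U^{-1}-c)=|c|^2N(U-c^{-1})/N(U)$ for $c\ne0$.
\end{proof}

\section{Covering Theorem for Injective Slice Regular Functions}\label{S3}

We start with the estimate for the radii. It is sharp, with equality for $g(q)=q^{-1}+q$. Its limiting case on the real axis is the analogue of L\"owner's inequality for the classical class $\Sigma$.

\begin{proposition}\label{radius}
Let $G\in\Sigma$. Then
\begin{equation}\label{rad}
\rho(G(z))\ge\big|\im(z+z^{-1})\big|,\qquad 0<|z|<1.
\end{equation}
Moreover, $|G'(x)|\ge x^{-2}-1$ for real $x$ with $0<|x|<1$, and $\Sc b_1\le1$.
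\end{proposition}

\begin{proof}
Put $\xi=z+z^{-1}$ and $\Gamma(\xi)=G(z)=A+\iota B$. Then $\Gamma$ is holomorphic off $[-2,2]$, and
\begin{equation}\label{Gexp}
\Gamma(\xi)=\xi+b_0+\xi^{-1}(b_1-1)+O(|\xi|^{-2}),\qquad\xi\to\infty.
\end{equation}
By Lemmas \ref{valence} and \ref{jac}(ii), $N(\Gamma')$ has no zeros in the simply connected domain $(\CC\cup\{\infty\})\setminus[-2,2]$. So
\[
T=T_1+\iota T_2:=\Gamma'/\sqrt{N(\Gamma')}=1+O(|\xi|^{-2})
\]
is holomorphic there, and $\ip TT=1$. The last equation says that $T_1\perp T_2$ and $|T_1|^2=1+|T_2|^2$. For $\im\xi>0$ define
\[
\W(\xi):=\{W\in\HH:|W|=1,\ \ip{T(\xi)}W=1\},\qquad h(\xi):=\min_{W\in\W(\xi)}\ip{B(\xi)}W.
\]
The set $\W(\xi)$ is the circle with centre $T_1/|T_1|^2$ and radius $|T_2|/|T_1|$ in a plane orthogonal to $T_1$ and $T_2$, and it is a point when $T_2=0$. It varies continuously with $\xi$, so $h$ is continuous. For $W\in\W(\xi)$, the vector $Z=T-W$ satisfies $\ip ZZ=\ip ZW=0$. Hence
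\begin{equation}\label{frame}
Z=\mu(u_1+\iota u_2),\qquad \mu=|T_2|,
\end{equation}
for some orthonormal basis $W,u_1,u_2,u_3$ of $\HH$. Also $\Sc W=1+O(|\xi|^{-2})$, so that by \eqref{Gexp},
\begin{equation}\label{hinf}
\ip BW=\im\xi+O(|\xi|^{-1}),\qquad \xi\to\infty,\quad W\in\W(\xi).
\end{equation}

\emph{Step 1: $h>0$.} Suppose that $\ip BW=0$ for some $W\in\W(\xi)$. With $\nu=B/|B|$, put
\[
V_0=\ip\nu{u_1}u_2-\ip\nu{u_2}u_1.
\]
Then $|V_0|\le1$ and $V_0\perp\nu$, and \eqref{frame} gives $\ip{V_0-\iota\nu}T=0$. Adding to $V_0$ a suitable vector orthogonal to $\nu,T_1,T_2$, we get a unit vector $V\perp\nu$ with $\ip{V-\iota\nu}T=0$. This contradicts $L\neq0$. So $\ip BW$ never vanishes. By connectedness its sign is constant, and by \eqref{hinf} it is positive.

\emph{Step 2: $h$ is superharmonic.} Fix $\xi_0$. We construct a smooth $\HH$-valued function $W$ near $\xi_0$ such that $\ip TW\equiv1$, $h\le\ip BW$ with equality at $\xi_0$, and
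\begin{equation}\label{lap}
\Delta W(\xi_0)=-\gamma\,W(\xi_0)\quad\text{for some }\gamma\ge0.
\end{equation}
If $T_2(\xi_0)=0$, take the centre $W=T_1/(1+|T_2|^2)$ of $\W(\xi)$. As $T_1$ and $T_2$ are harmonic, \eqref{lap} holds with $\gamma=2|\nabla T_2(\xi_0)|^2$.

If $T_2(\xi_0)\ne0$, choose a minimizer $W_0\in\W(\xi_0)$, and let $Z,u_1,u_2,u_3$ be as in \eqref{frame} at $\xi_0$. The vectors $W_0,T_1,T_2,u_3$ are linearly independent. So the implicit function theorem gives a smooth $W(\xi)\in\W(\xi)$ with $W(\xi_0)=W_0$ and $\ip W{u_3}\equiv0$. Then
\[
\ip T{\bar\partial W}\equiv\ip W{\bar\partial W}\equiv\ip{u_3}{\bar\partial W}\equiv0.
\]
It follows that $\bar\partial W=aZ$ and $\partial W=\bar a\bar Z$ at $\xi_0$, for some $a\in\CC$. Using $\ip{T'}T=0$ and $\ip{T'}W=-\ip T{\partial W}$, we find at $\xi_0$ that
\begin{align*}
\ip T{\partial\bar\partial W}&=-\ip{T'}{\bar\partial W}=a\ip{T'}W=-a\ip T{\partial W}=-|a|^2|Z|^2,\\
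\ip W{\partial\bar\partial W}&=-\ip{\partial W}{\bar\partial W}=-|a|^2|Z|^2.
\end{align*}
By subtraction, the real vector $\Delta W(\xi_0)$ is orthogonal to $u_1$ and $u_2$. It is orthogonal to $u_3$ by construction, so \eqref{lap} holds with $\gamma=4|a|^2|Z|^2$.

In both cases $\ip{\partial B}{\bar\partial W}=0$, because $\partial B=\Gamma'/(2\iota)$ is a complex multiple of $T$. Since $B$ is harmonic, Step 1 gives
\[
\Delta\ip BW=\ip B{\Delta W}=-\gamma h\le0\quad\text{at }\xi_0.
\]
So at every point $h$ is touched from above by a smooth function whose Laplacian is nonpositive there. A continuous function with this property is superharmonic.

\emph{Step 3.} By Step 1 and \eqref{hinf}, the superharmonic function $h-\im\xi$ has nonnegative lower limit at each boundary point of the upper half-plane, including $\infty$. Hence $|B|\ge h\ge\im\xi$, and \eqref{rad} follows by symmetry. Dividing by $\im\xi$ and letting $\im\xi\to0$, we get $|\Gamma'|\ge1$ on $\mathbb R\setminus[-2,2]$. This is the bound for $|G'(x)|$. Since $|\Gamma'(\xi)|^2=1-2(\Sc b_1-1)\xi^{-2}+O(|\xi|^{-3})$ for real $\xi$, it also gives $\Sc b_1\le1$.
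\end{proof}

The next result takes the place of the area theorem.

\begin{proposition}\label{area}
If $G\in\Sigma$, then $\sum_{n\ge1}|b_n|^2\le1+2(8/3)^{3/2}<10$.
\end{proposition}

\begin{proof}
Write $G=A+\iota B$ and $z=re^{\iota\theta}$. By Lemmas \ref{jac} and \ref{valence} the differential of $g$ is invertible; at a real point $x$ it is right multiplication by $G'(x)$. So $g(\{|q|=r\})$ is a smoothly embedded $3$-sphere, and it bounds a region of positive volume. Consider the map
\[
(\theta,p)\mapsto A(re^{\iota\theta})+pB(re^{\iota\theta}),\qquad 0\le\theta\le\pi,\quad \Sc p=0,\quad|p|\le1.
\]
On $|p|=1$ it parametrizes this $3$-sphere, and it sends the faces $\theta=0,\pi$ to points. Its Jacobian is $|B|^2\ip B{A_\theta+pB_\theta}$, and $A_\theta=-rB_r$. By Stokes' theorem, the enclosed volume is $\frac{4\pi}3r|J(r)|$, where
\[
J(r):=\int_0^\pi|B|^2\ip B{B_r}\,d\theta .
\]
So $J$ never vanishes. It is negative for small $r$, and hence for all $r$.

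Replacing $G$ by $RG(Rz)$ and letting $R\to1$ at the end, we may assume that $G$ is holomorphic across $\partial\DD$ and $J(1)<0$. Put
\[
\beta:=B-\im(z+z^{-1})=(b_1-1)\,r\sin\theta+\sum_{n\ge2}b_nr^n\sin n\theta.
\]
This function is harmonic, so $\Delta|\beta|^4=4|\beta|^2|\nabla\beta|^2+2\big|\nabla|\beta|^2\big|^2\ge3\big|\nabla|\beta|^2\big|^2$. Since $\beta=0$ on the real axis, Green's formula gives, at $r=1$,
\[
\int_0^\pi|\beta|^2\ip\beta{\beta_r}\,d\theta\ge\frac34\iint_{\DD^+}\big|\nabla|\beta|^2\big|^2\ge\frac34\int_0^\pi|\beta|^4\,d\theta.
\]
The last step follows from Dirichlet's principle on expanding $|\beta|^2$ in a sine series. At $r=1$ we have $B=\beta$ and $B_r=\beta_r+2\sin\theta$, so $J(1)<0$ implies
\[
\frac34\int_0^\pi|\beta|^4\,d\theta\le2\int_0^\pi|\beta|^3\sin\theta\,d\theta.
\]
With norms taken for the measure $d\theta/\pi$, H\"older's inequality gives $\|\beta\|_2\le\|\beta\|_4\le\frac83\|\sin\|_4=(8/3)^{3/4}$. Therefore
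\[
\sum_{n\ge1}|b_n|^2=2\|\beta\|_2^2+2\Sc b_1-1\le2(8/3)^{3/2}+1
\]
by Proposition \ref{radius}.
\end{proof}

\begin{theorem}[Covering Theorem]\label{cover}
Let $f\in\U$. Then $|a_2|<4$, the image $f(\BB)$ contains $\{|c|<1/8\}$, and
\begin{equation}\label{low}
\sigma_-(F(z))\ge\frac{r}{2(1+r)^2},\qquad r=|z|<1.
\end{equation}
\end{theorem}

\begin{proof}
Let $G=F^{-1}$. By Proposition \ref{area} and the Cauchy--Schwarz inequality,
\begin{equation}\label{near0}
|g(q)-q^{-1}-b_0|<4|q|,\qquad0<|q|\le\tfrac12.
\end{equation}
In particular $|g-b_0|<4$ on $|q|=1/2$. So the number of zeros of $z^2N(G(z)-c)$ in $|z|<1/2$ is constant as $c$ ranges over the connected set $\{|c-b_0|\ge4\}$. This number is positive, as one sees by taking $c=g(x)$ with $x$ small and real, and $z=0$ is never a zero. Hence every $c$ that $g$ omits on $0<|q|<1/2$ satisfies $|c-b_0|<4$.

Taking $c=0$ gives $|a_2|=|b_0|<4$. So every such $c$ has $|c|<8$, and the covering statement follows from Lemma \ref{inv}(i). By injectivity, $|g(q)|<8$ for $|q|=r\ge1/2$. By \eqref{near0}, $|g(q)|<r^{-1}+4+4r$ for $r\le1/2$. In both cases $|g(q)|\le2(1+r)^2/r$, and \eqref{low} follows because $\sigma_-(F)=1/\sigma_+(G)$.
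\end{proof}

\begin{corollary}\label{real}
Let $F\in\U$, let $x$ be real, and let $r=|x|<1$. Then
\begin{gather*}
|F(x)|\le\frac{2r}{(1-r)^2},\qquad \frac{|F(x)|}{|F'(x)|}\le\frac{2r(1+r)}{1-r},\\
\frac{1-r}{4(1+r)^3}\le|F'(x)|\le\frac{4(1+r)}{(1-r)^3}.
\end{gather*}
\end{corollary}

\begin{proof}
Let $x\neq0$. Apply Proposition \ref{radius} to $F^{-1}$, and \eqref{low} to $F_x$ at the point $-x$. This gives
\[
\frac{1-r^2}{r^2}\,|F(x)|^2\le|F'(x)|\le\frac{2(1+r)}{r(1-r)}\,|F(x)|.
\]
All four estimates follow from this and \eqref{low}.
\end{proof}

\section{Growth, Distortion and Coefficient Theorems for Injective Slice Regular Functions}\label{S4}

Koebe transforms are available only at real points, so the imaginary axis needs a separate argument. Throughout this section $F\in\U$ and $G=F^{-1}$. We abbreviate $\sigma_\pm=\sigma_\pm(F(z))$ and put $v=\log\sigma_+$. Since $\sigma_+$ is a norm, $v$ is subharmonic and locally Lipschitz on $\DD\setminus\{0\}$. The exact constant $\pi$ in the following lemma is what produces the exponent $2$ in \eqref{growth}.

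\begin{lemma}\label{sphere}
There is an absolute constant $\eta_0\in(0,1/8]$ such that, if $0<\eta\le\eta_0$, $z\ne0$ and $\sigma_-\le\eta\sigma_+$ at $z$, then
\[
\pi|\nabla v(z)|^2\le(1+C\eta)\int_{S(F(z))\cap\{|c|\ge\eta\sigma_+\}}\frac{|L(z,c)|^2}{|c|^4}\,dS(c).
\]
\end{lemma}

\begin{proof}
Write $c=A+\rho V$ and $c_+=A+\rho V_+$, and put $p=(1+\ip V{V_+})/2$. Under the normalized area measure, $p$ is uniformly distributed on $[0,1]$. Since $|c|^2=p\sigma_+^2+(1-p)\sigma_-^2$,
\[
p\,\sigma_+^2\le|c|^2\le(p+\eta^2)\sigma_+^2.
\]
As $L$ is affine in $V$, its mean over a circle $p=\mathrm{const}$ equals $a+b(p+\eta^2)$, with constants $a,b\in\CC$ satisfying $a+b(1+\eta^2)=L(z,c_+)$. So the integral in the lemma is at least $4\pi\rho^2\sigma_+^{-4}X$, where
\begin{align*}
X:=\int_{\eta^2}^1\Big|b+\frac a{p+\eta^2}\Big|^2dp
&\ge(1-\eta^2)|b|^2-4|a||b|\log\frac1\eta+\frac{|a|^2}{4\eta^2}\\
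&\ge\big(1-\eta^2-32\eta^2\log^2\eta\big)|b|^2+\frac{|a|^2}{8\eta^2}.
\end{align*}
For small $\eta_0$ the coefficient of $|b|^2$ is at least $1-\eta$. The Cauchy--Schwarz inequality then gives $|L(z,c_+)|^2\le(1+C\eta)X$. Finally, $2\rho\ge(1-\eta)\sigma_+$ by \eqref{rho}, and $|\nabla v|\le|L(z,c_+)|/\sigma_+$ by Lemma \ref{jac}(iii).
\end{proof}

\begin{proposition}\label{imag}
For $-1<t<1$ we have $\sigma_+(F(\iota t))\le C(1-|t|)^{-2}$.
\end{proposition}

\begin{proof}
Map the strip $\{\zeta=s+\iota\phi:|\phi|<\pi/2\}$ conformally onto $\DD^-$ by $z+z^{-1}=6\iota e^{-\zeta}$, and regard $v$ as a function of $\zeta$. A real point $\zeta=s$ corresponds to $z=-\iota r$ with $e^s=6r/(1-r^2)$. If $s\le0$, then $r<1/6$, and \eqref{near0} gives $\sigma_-(G)\ge r^{-1}-4-4r>1$. So $v(s)<0$ for $s\le0$. By \eqref{rho} and \eqref{rad},
\begin{equation}\label{smin}
\sigma_-=\frac1{\sigma_+(G)}\le\frac1{\rho(G)}\le\frac{e^s}{\cos\phi}.
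\end{equation}
Fix $s_2>0$ with $\lambda_2:=v(s_2)>0$. It suffices to prove that $\lambda_2\le2s_2+C$.

For $0\le\lambda\le\lambda_2$, let $s(\lambda)\in(0,s_2]$ be the smallest real $s$ with $v(s)=\lambda$. This is an increasing function of $\lambda$. Put
\[
\lambda_1:=\sup\{\lambda\in[0,\lambda_2]:s(\lambda)\ge\lambda/2\},\qquad\eta(\lambda):=e^{-(\lambda-\lambda_1)/4}.
\]
Then $0\le\lambda_1\le2s_2$, and
\begin{equation}\label{slam}
\lambda_1/2\le s(\lambda)<\lambda/2\qquad\text{for }\lambda_1<\lambda\le\lambda_2.
\end{equation}
Let $\lambda_*=\lambda_1+4\log(1/\eta_0)$, so that $\eta(\lambda)\le\eta_0$ for $\lambda\ge\lambda_*$. We may assume $\lambda_2>\lambda_*$. Let $E$ be the set of points of the strip at which
\[
\frac{\lambda_1-\pi}2\le s\le s_2+\frac\pi2,\qquad\lambda_*\le v\le\lambda_2,\qquad\sigma_-\le\eta(v)\sigma_+.
\]
Its area is at most $\pi(s_2-\lambda_1/2+\pi)$. On $E$ we have $e^{\lambda_1}\le\eta(v)\sigma_+$ and $\sigma_+\le e^{\lambda_2}$. Put $m(\lambda)=(1+C\eta(\lambda))^{-1}$, with $C$ as in Lemma \ref{sphere}. That lemma, \eqref{vol} and the conformal invariance of the Dirichlet integral give
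\begin{equation}\label{energy}
\iint_Em(v)|\nabla v|^2\le\frac1\pi\int_{e^{\lambda_1}\le|c|\le e^{\lambda_2}}|c|^{-4}=2\pi(\lambda_2-\lambda_1).
\end{equation}

Next we bound the length of $E\cap\{v=\lambda\}$ from below. Let $\lambda_*\le\lambda\le\lambda_2$ and $\eta=\eta(\lambda)$, and consider a circle $|\zeta-s(\lambda)|=a$ with $0<a<\pi/2-8\eta$. At its leftmost point $v<\lambda$. By subharmonicity it also contains a point where $v>\lambda$. So it contains at least two points where $v=\lambda$. At these points $\cos\phi\ge\sin8\eta>5\eta$, and $e^s<5e^{\lambda/2}$ by \eqref{slam}. Hence \eqref{smin} gives
\[
\sigma_-/\sigma_+\le e^{-\lambda/2}/\eta\le\eta,
\]
and both points lie in $E$. Since $|\zeta-s(\lambda)|$ is a $1$-Lipschitz function of $\zeta$, the set $E\cap\{v=\lambda\}$ has one-dimensional Hausdorff measure at least $\pi-16\eta(\lambda)$.

Now use the coarea formula, the inequality $m|\nabla v|\le1+m|\nabla v|^2/4$, and \eqref{energy}:
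\begin{align*}
\int_{\lambda_*}^{\lambda_2}m(\lambda)\big(\pi-16\eta(\lambda)\big)\,d\lambda&\le\iint_Em(v)|\nabla v|\\
&\le\pi\Big(s_2-\frac{\lambda_1}2+\pi\Big)+\frac\pi2(\lambda_2-\lambda_1).
\end{align*}
Because $\int_{\lambda_1}^\infty\eta(\lambda)\,d\lambda=4$, the left side is at least $\pi(\lambda_2-\lambda_1)-C$. The terms in $\lambda_1$ cancel, and we obtain $\lambda_2\le2s_2+C$.
\end{proof}

Every $z\in\DD$ lies on a hyperbolic geodesic orthogonal to the real axis. So $z=(x+\iota t)/(1+\iota xt)$ for some $x,t\in(-1,1)$. From $1-|z|^2=(1-x^2)(1-t^2)/(1+x^2t^2)$ and the definition of $F_x$, we get
\begin{gather}
\tfrac14(1-|x|)(1-|t|)\le1-|z|\le4(1-|x|)(1-|t|),\label{comp}\\
F(z)=F(x)+(1-x^2)F_x(\iota t)F'(x),\label{dec1}\\
F'(z)=(1+\iota xt)^2F_x'(\iota t)F'(x).\label{dec2}
\end{gather}

\begin{theorem}[Growth Theorem]\label{upper}
For $|z|=r<1$,
\[
\sigma_+(F(z))\le\frac{Cr}{(1-r)^2},\qquad\sigma_+(F'(z))\le\frac C{(1-r)^3}.
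\]
\end{theorem}

\begin{proof}
In \eqref{dec1}, apply Corollary \ref{real} to $F$ and Proposition \ref{imag} to $F_x$. By \eqref{comp}, this gives $\sigma_+(F(z))\le C(1-r)^{-2}$. The Schwarz lemma on $|z|\le1/2$ supplies the factor $r$. Cauchy's estimate on the disc of radius $(1-r)/2$ about $z$ gives the bound for $F'$.
\end{proof}

\begin{theorem}[Distortion Theorem]\label{lower}
For $|z|<1$,
\[
\sigma_-(F'(z))\ge\frac{1-|z|}C,\qquad\sigma_+\big(F(z)F'(z)^{-1}\big)\le\frac{C|z|}{1-|z|}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{upper} and the Schwarz lemma, there is an absolute $r_0>0$ such that $\sigma_+(F'-1)\le1/2$ on $|z|\le r_0$. Both estimates hold on that disc.

Next let $z=\iota t$ with $r=|t|\ge r_0$, and put $R=(1+r)/2$. Fix $c\in S(G(z))$. If $c'=g(q')$ with $|q'|=R$, then the function $Rg(Rq)$ omits $Rc'$. So $(RG(Rw)-Rc')^{-1}\in\U$ by Lemma \ref{inv}(ii). Proposition \ref{imag} at $w=z/R$ gives
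\[
|c-c'|\ge\sigma_-(G(z)-c')\ge\delta:=(1-r)^2/C.
\]
As $q'$ is arbitrary, $\sigma_+\big((G(w)-c)^{-1}\big)\le1/\delta$ for $|w|=R$. By Lemma \ref{valence}, the function $(G-c)^{-1}=(G-c)^c/N(G-c)$ is holomorphic in $\DD$ except for simple poles at $\pm\iota t$. Multiply it by
\[
b(w)=\frac{R^2(w^2+t^2)}{R^4+t^2w^2},
\]
which has modulus $1$ on $|w|=R$, and apply the maximum principle at $w=z$. Let $\rho$ and $L$ refer to $G$. Since $\sigma_+(G(z)-c)=2\rho$, formula \eqref{Nder} gives $|b'(z)|/|L(z,c)|\le1/\delta$. Thus
\[
|L(z,c)|\ge\frac{2rR^2\delta}{R^4-r^4}\ge\frac{r\delta}{1-r}.
\]
By Lemma \ref{jac}(ii), $\sigma_-(G'(z))\ge(1-r)/C$. Now $F'F^{-1}=-FG'$ and $F'=-FG'F$, while $\sigma_-(F(z))\ge r_0/8$ by \eqref{low}. This proves both estimates on the imaginary axis, for every member of $\U$.

For general $z$, the first estimate follows from \eqref{comp}, \eqref{dec2} and Corollary \ref{real}. By \eqref{dec1} and \eqref{dec2},
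\[
(1+\iota xt)^2F(z)F'(z)^{-1}=F(x)F'(x)^{-1}F_x'(\iota t)^{-1}+(1-x^2)F_x(\iota t)F_x'(\iota t)^{-1}.
\]
Each term on the right has norm at most $C(1-|x|)^{-1}(1-|t|)^{-1}$. The second estimate follows from \eqref{comp} when $|z|\ge r_0$, and it is already known when $|z|\le r_0$.
\end{proof}

\begin{theorem}[Littlewood Type Theorem]\label{means}
For $0<r<1$,
\[
\int_0^{2\pi}\sigma_+\big(F(re^{\iota\theta})\big)\,d\theta\le\frac C{1-r}.
\]
\end{theorem}

\begin{proof}
The function $\Psi(U)=\rho(U)^4|U|^{-13/4}$ is smooth for $U\ne0$, and its second derivatives are bounded by $C\rho(U)^2|U|^{-13/4}$. The map $F$ is harmonic, and $|c|\le\sqrt2\,|F|$ on $S(F)$. So \eqref{Lmean} gives, at nonreal points,
\[
|\Delta\Psi(F)|\le C\rho(F)^2|F|^{-13/4}|F'|^2\le C\int_{S(F)}|L|^2|c|^{-13/4}\,dS.
\]
Let $M(r)=\max_{|z|\le r}\sigma_+$. Near the origin, $\Psi(F)=O(|z|^{3/4})$ and $\nabla\Psi(F)=O(|z|^{-1/4})$. Hence Green's formula and \eqref{vol} yield
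\[
r\frac d{dr}\int_0^{2\pi}\Psi(F)\,d\theta\le C\int_{|c|\le M(r)}|c|^{-13/4}\le CM(r)^{3/4}.
\]
Put $\varepsilon=1-r$. Integrating and using Theorem \ref{upper}, we obtain
\begin{equation}\label{praw}
\int_0^{2\pi}\Psi\big(F(re^{\iota\theta})\big)\,d\theta\le C\varepsilon^{-1/2}.
\end{equation}

Let $\tau=\varepsilon|\sin\theta|>0$. By \eqref{rho} and \eqref{rad}, $\rho(F)=\rho(G)\sigma_+\sigma_-\ge\tau\sigma_+\sigma_-$. Also $\rho(F)\ge(\sigma_+-\sigma_-)/2$. Using the first bound when $\sigma_-\ge\sigma_+/2$ and the second otherwise, we get $\rho(F)\ge\frac14\sigma_+\min(1,\tau\sigma_+)$. So
\[
\min(1,\tau\sigma_+)^4\,\sigma_+^{3/4}\le C\,\Psi(F).
\]
If $\tau\sigma_+\ge1$, we use $\sigma_+\le C\varepsilon^{-1/2}\sigma_+^{3/4}$, which follows from Theorem \ref{upper}. If $\tau\sigma_+<1$, then either $\sigma_+\le\varepsilon^{-1/2}(\tau\sigma_+)^4\sigma_+^{3/4}$ or $\sigma_+\le\varepsilon^{2/15}\tau^{-16/15}$. In all cases,
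\[
\sigma_+\le C\varepsilon^{-1/2}\Psi(F)+\varepsilon^{-14/15}|\sin\theta|^{-16/15}.
\]
By \eqref{praw}, the integral of the right side over $\{|\sin\theta|\ge\varepsilon\}$ is at most $C/\varepsilon$. The remaining set has measure at most $C\varepsilon$, and there $\sigma_+\le C\varepsilon^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The modulus of a slice regular function lies between $\sigma_-$ and $\sigma_+$ of its stem function. So \eqref{growth} and \eqref{distortion} follow from Theorems \ref{cover}, \ref{upper} and \ref{lower}. Inequality \eqref{logder} follows from Theorem \ref{lower}, since $\sigma_-(zF'F^{-1})=|z|/\sigma_+\big(F(F')^{-1}\big)$. The covering statement and the bound for $a_2$ are in Theorem \ref{cover}. Cauchy's formula and Theorem \ref{means} with $r=1-1/n$ give \eqref{coeff}.
\end{proof}

\begin{corollary}
The class $\U$ is compact for locally uniform convergence.
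\end{corollary}

\begin{proof}
It is normal by Theorem \ref{upper}. It is closed by Lemma \ref{valence} and Hurwitz's theorem.
\end{proof}

\section{Concluding remarks}\label{S5}

The following examples mark the limits of Theorem \ref{main}.

\begin{example}[The sixth inequality fails]\label{ex1}
Let $g(q)=q^{-1}+qi$. For $c=c_0+c_1i+c_2j+c_3k$,
\[
z^2N(G(z)-c)=z^4-2c_1z^3+|c|^2z^2-2c_0z+1.
\]
This polynomial is nonnegative on $\mathbb R$, so it has an even number of zeros in $\DD$. The product of its four zeros is $1$, so that number is at most two. Hence $g\in\Sigma$. For $c=\sqrt2j$ the polynomial is $(1+z^2)^2$, so $g$ omits $\sqrt2j$. By Lemma \ref{inv}(ii),
\[
f(q)=(g-\sqrt2j)^{-\ast}(q)=(1+q^2)^{-2}\big(q+\sqrt2\,q^2j-q^3i\big)
\]
belongs to $\U$. It preserves no slice. We have $F'F^{-1}=-FG'$, $G'(\iota r)=r^{-2}+i\in\HH$ and $\sigma_+(F(\iota r))\ge r(1-r^2)^{-2}$. Therefore
\[
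\max_{|q|=r}\big|qf'(q)\ast f^{-\ast}(q)\big|\ge(1-r^2)^{-2},
\]
and no upper bound of the form $C(1+r)/(1-r)$ holds.
\end{example}

\begin{example}[Injectivity on every slice is not enough]\label{ex2}
We construct a normalized slice regular $f$ that is injective on every slice and satisfies $|f(x)|\asymp(1-x)^{-d}$ as $x\to1^-$, with $d>2$.

For small $\mu>0$, a zero of $P(s)=s^2/2-2\pi^2-\mu e^{-3\iota s/4}$ with $\im s\le0$ would satisfy $s=\pm2\pi+O(\mu)$, and hence $s=\pm2\pi+\iota\mu/(2\pi)+O(\mu^2)$. So we can fix $\mu>0$ for which there is no such zero. For small $\alpha>0$, put $\beta=3/(4\alpha)$, $\kappa=2\mu\alpha^2e^{-2\pi\beta}$ and
\[
\Phi(\zeta)=e^\zeta\Big(\sqrt{1-\kappa}\,(\cos\alpha\zeta+i\sin\alpha\zeta)+\sqrt\kappa\,(j\cos\beta\zeta+k\sin\beta\zeta)\Big).
\]
Then $N(\Phi(\zeta)-\Phi(\zeta'))=2e^{\zeta+\zeta'}Q(\zeta-\zeta')$, where
\[
Q(t)=\cosh t-(1-\kappa)\cos\alpha t-\kappa\cos\beta t.
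\]
As $\alpha\to0$, the zeros of $Q$ in the strip $|\im t|\le2\pi$ stay bounded, and $Q(t)=\cosh t-1+O(\alpha^2)$ on bounded parts of this strip. So these zeros lie within $O(\alpha)$ of $0$ or $\pm2\pi\iota$. By Rouch\'e's theorem, the only one near $0$ is the double zero $t=0$. For small $\alpha$ there are none near $\pm2\pi\iota$, because $Q$ is even and $\alpha^{-2}Q(2\pi\iota+\alpha s)\to P(s)$ locally uniformly.

Fix such an $\alpha$. Every horizontal strip contains only finitely many zeros of $Q$, so there is $d>2$ with $Q(t)\ne0$ whenever $t\ne0$ and $|\im t|<\pi d$. Define
\[
F(z)=\Big(\Phi\Big(d\log\frac{1+z}{1-z}\Big)-\Phi(0)\Big)\big(2d\,\Phi'(0)\big)^{-1}.
\]
Then $N(F(z)-F(w))\ne0$ for $z\ne w$. This says that $0\notin S(F(z)-F(w))$, so $f$ is injective on every slice. Since $|\Phi(\zeta)|=e^\zeta$ for real $\zeta$, the growth is as claimed.
\end{example}

The extension of a complex univalent function is injective on every slice \cite[Proposition 4.13]{RW}. Ren and Wang asked whether it must be injective on $\BB$ \cite[Remark 4.14]{RW}. The answer is negative. Together with Example \ref{ex1}, this shows that neither their class nor $\U$ contains the other.

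\begin{example}[A non-injective extension]\label{ex3}
The function $\varphi(z)=(1+\iota z)^{1+\iota}$ is univalent on $\DD$. Indeed, $|\im\log(1+\iota z)|<\pi/2$, while $e^{(1+\iota)w}$ has period $\pi(1+\iota)$. Let $f$ be the slice regular function obtained by replacing $\iota$ with $i$ in the Taylor coefficients of $\varphi$. For $c=c_0+c_1i+c_2j$ and $\gamma=c_0+\iota c_1$,
\[
N(F(w)-c)=(\varphi(w)-\gamma)\big(\overline{\varphi(\bar w)}-\bar\gamma\big)+c_2^2.
\]
Let $z=\iota r$ and $D=\varphi(z)-\varphi(\bar z)$. As $r\to1$, both $D$ and $\varphi'(\bar z)$ have nonzero limits, while $\arg\varphi'(z)\to-\infty$. So there are $r,s\in(0,1)$ with $(1-s)\varphi'(z)\bar D=s\,\overline{\varphi'(\bar z)}D$. Take $\gamma=\varphi(z)-sD$ and $c_2^2=s(1-s)|D|^2$. Then $N(F-c)$ has multiple zeros at $z$ and $\bar z$, so $f$ is not injective by Lemma \ref{valence}. Normalizing $\varphi$ by an affine map does not change this.
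\end{example}

\begin{example}[Clifford algebras]\label{ex4}
Let $n\ge3$ and $M>0$. The slice monogenic function $f(x)=x+Mx^2e_1e_2e_3$, from the paravectors $\mathbb R^{n+1}$ to the Clifford algebra $\mathbb R_n$, is injective because its paravector part is $x$. As $M$ is arbitrary, injectivity alone gives no upper growth estimate in this setting.
\end{example}

\medskip
\noindent\textbf{Open question.} Do \eqref{growth}--\eqref{coeff} hold on $\U$ with $1/2$ and $C$ both replaced by $1$, and does $f(\BB)$ always contain the ball of radius $1/4$ about the origin?

\begin{thebibliography}{99}

\bibitem{Alt} A. Altavilla, \emph{On the real differential of a slice regular function}, Adv. Geom. 18 (2018); arXiv:1402.3993.

\bibitem{Duren} P. L. Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{GGS} S. G. Gal, J. O. Gonz\'alez-Cervantes and I. Sabadini, \emph{On some geometric properties of slice regular functions of a quaternion variable}, Complex Var. Elliptic Equ. 60 (2015); arXiv:1410.2623.

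\bibitem{GSaS} G. Gentili, S. Salamon and C. Stoppato, \emph{Twistor transforms of quaternionic functions and orthogonal complex structures}, J. Eur. Math. Soc. 16 (2014).

\bibitem{GSS} G. Gentili, C. Stoppato and D. C. Struppa, \emph{Regular Functions of a Quaternionic Variable}, Springer, 2013.

\bibitem{GP1} R. Ghiloni and A. Perotti, \emph{Slice regular functions on real alternative algebras}, Adv. Math. 226 (2011).

\bibitem{GP2} R. Ghiloni and A. Perotti, \emph{On a class of orientation-preserving maps of $\mathbb R^4$}, J. Geom. Anal. 31 (2021); arXiv:1902.11227.

\bibitem{Hayman} W. K. Hayman, \emph{Multivalent Functions}, 2nd ed., Cambridge University Press, 1994.

\bibitem{RW} G. Ren and X. Wang, \emph{The growth and distortion theorems for slice monogenic functions}, arXiv:1410.4369.

\bibitem{Wang} X. Wang, \emph{On geometric aspects of quaternionic and octonionic slice regular functions}, J. Geom. Anal. 27 (2017); arXiv:1512.01414.

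\bibitem{XR} Z. Xu and G. Ren, \emph{Slice starlike functions over quaternions}, J. Geom. Anal. 28 (2018); arXiv:1611.10234.

\end{thebibliography}

\end{document}
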